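\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\til}{\widetilde}
\newcommand{\lin}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ree}{Re}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
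\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Multi-curve Green's function for $N$-SLE:\\ the asymptotic expansion at an interior point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an $N$-SLE$_\kappa$ with arbitrary $N\ge1$, $\kappa\in(0,8)$ and link pattern. We prove that the probability that all $N$ curves come within distance $r$ of an interior point $z_0$ has an asymptotic expansion to all orders as $r\to0^+$, with exponents in an explicit set. The expansion begins with $Cr^\alpha(G(z_0)+\frac{r^2}{4\alpha}\Delta G(z_0))$, where $\alpha=\frac{16N^2-(\kappa-4)^2}{8\kappa}$ and $G$ is the $N$-curve Green's function. So the Green's function exists throughout this range, and the optimal convergence rate is $r^2$. For $N=2$ and $\kappa\in(4,8)$ the same results hold for the intersection of the two curves. The proofs use a diffusion that follows the marked points together with finitely many Taylor coefficients of the Loewner map. Its semigroup is eventually compact and acts triangularly on polynomials.
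\end{abstract}

\section{Introduction}
The Schramm-Loewner evolution SLE$_\kappa$ (\cite{Sc}) describes the scaling limits of interfaces in critical planar lattice models; see \cite{La} for background. When $\kappa<8$, a chordal SLE$_\kappa$ curve almost surely misses a given interior point. The probability that it comes within distance $r$ of the point decays like a power of $r$, and the coefficient of this power is the Green's function. Its existence, with a power-law error bound, is the starting point for the construction of the Minkowski content of SLE in \cite{LR}.

We study the same question for several curves. Let $N\ge1$ and $n=2N$. A link pattern is a non-crossing partition $\varpi$ of $\{1,\dots,n\}$ into pairs. Let $D\subsetneq\C$ be a simply connected domain with distinct prime ends $\zeta_1,\dots,\zeta_n$ in counterclockwise order. An $N$-SLE$_\kappa$ in $D$ with link pattern $\varpi$ is a family of random curves $\eta_1,\dots,\eta_N$ joining these prime ends according to $\varpi$, such that each curve, given the others, is a chordal SLE$_\kappa$ in the component that they leave for it. For $z_0\in D$ put
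\[
p(r)=\PP[\dist(z_0,\eta_j)<r,\ 1\le j\le N],\qquad \alpha=\frac{16N^2-(\kappa-4)^2}{8\kappa}.
\]
An estimate of the form $p(r)=CG_D(z_0)r^\alpha(1+O(r^u))$ is known in three cases.
\begin{itemize}
\item For $N=1$ and $\kappa\in(0,8)$, Lawler and Rezaei \cite{LR} proved it with some $u>0$.
\item For $N=2$ and $\kappa\in(0,8)$, Zhan \cite[Theorem 1.1]{Z1} proved it with $u=\frac{16+\kappa}{24+\kappa}<\frac34$.
\item For all $N$ and $\kappa\in(0,4]$, Feng, Wu and Yang \cite{FWY} proved it with some $u>0$. They point out that their tools do not reach $\kappa>4$.
\end{itemize}
Boundary versions are studied in \cite{Z2,HWY}. To our knowledge the case $N\ge3$, $\kappa\in(4,8)$ has remained open, and so has the true size of the error. We settle both questions.

Let $f$ map $D$ conformally onto $\D=\{|z|<1\}$ with $f(z_0)=0$ and $f'(z_0)>0$. The conformal radius $R=1/f'(z_0)$ lies between $\dist(z_0,\pa D)$ and $4\dist(z_0,\pa D)$. Write
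\begin{equation}\label{data}
f(\zeta_j)=w_j=e^{i\theta_j},\quad \theta_1<\dots<\theta_n<\theta_1+2\pi,\qquad f(z_0+Rz)=z+\sum_{l\ge1}a_lz^{l+1}.
\end{equation}
Let $Z(\theta)$ be the pure partition function of $\varpi$ in $\D$, which is recalled in Section \ref{sec-NSLE}. As in \cite{FWY}, set
\begin{equation}\label{G}
G(\theta)=Z(\theta)^{-1}\prod_{j<k}|w_j-w_k|^{2/\kappa},\qquad G_D(z_0)=R^{-\alpha}G(\theta).
\end{equation}
For $N=2$, $G_D$ is a constant multiple of the hypergeometric expression in \cite{Z1}.

Our first main theorem gives the first two terms of $p(r)$.

\begin{Theorem}\label{thm1}
Let $\kappa\in(0,8)$, $N\ge1$, and let $\varpi$ be any link pattern. Put $\beta_N=\min\{2+\frac{\kappa}{2N^2},4\}$. There is $C_0\in(0,\infty)$ depending only on $\kappa$ and $\varpi$ such that, for every $\beta<\beta_N$ and $0<r\le R/128$,
\begin{equation}\label{main1}
p(r)=C_0r^\alpha\Big(G_D(z_0)+\frac{r^2}{4\alpha}\Delta G_D(z_0)+G_D(z_0)\,O\big((r/R)^\beta\big)\Big).
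\end{equation}
The Laplacian acts on $z_0$, and the implicit constant depends only on $\kappa,\varpi,\beta$. Moreover, with $\sigma=\frac{4N+4-\kappa}{2\kappa}$,
\begin{equation}\label{Y}
\frac{R^2\Delta G_D(z_0)}{4\alpha G_D(z_0)}=Y(\theta,a_1):=\frac1\alpha\Big(\Big|\alpha a_1+\sigma\sum_{j=1}^n\lin w_j\Big|^2-\frac{\kappa\sigma^2}2\Big).
\end{equation}
In particular, $p(r)=C_0G_D(z_0)r^\alpha(1+O((r/R)^2))$, and the exponent $2$ cannot be increased.
\end{Theorem}

The second main theorem continues the expansion to every order. Let $m$ be the number of cyclic shifts of $\{1,\dots,n\}$, including the identity, that preserve $\varpi$. Note that $m=2$ when $N\in\{1,2\}$. With $\N_0=\{0,1,2,\dots\}$, define the discrete set
\[
\Sigma=\Big\{k+\frac{\kappa k^2}{8N^2}+2l:\ k\in m\N_0,\ l\in\N_0\Big\}.
\]

\begin{Theorem}\label{thm2}
In the setting of Theorem \ref{thm1} there are functions $H_\lambda(\theta,a,s)$, $\lambda\in\Sigma$, determined by $\kappa$ and $\varpi$, such that for every $\beta>0$ and $0<r\le R/128$,
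\begin{equation}\label{main2}
p(r)=G_D(z_0)r^\alpha\Big(\sum_{\lambda\in\Sigma,\ \lambda\le\beta}\Big(\frac rR\Big)^\lambda H_\lambda\Big(\theta,a,\log\frac Rr\Big)+O\big((r/R)^\beta\big)\Big).
\end{equation}
The implicit constant depends only on $\kappa,\varpi,\beta$. Each $H_\lambda$ is a polynomial in $s$, in $a_l,\lin a_l$ for $l\le\lambda$, in $w_1,\dots,w_n$, and in $e^{\pm i(\theta_1+\dots+\theta_n)/n}$.
\end{Theorem}

The third theorem refines \cite[Theorem 1.2]{Z1} in the same way.

\begin{Theorem}\label{thm3}
Let $N=2$ and $\kappa\in(4,8)$. Theorems \ref{thm1} and \ref{thm2} hold with $\PP[\dist(z_0,\eta_1\cap\eta_2)<r]$ in place of $p(r)$, for another constant $C_0\in(0,\infty)$ and other polynomials $H_\lambda$.
\end{Theorem}

\begin{Remark}\label{rem}
(i) If $D=\D$, $z_0=0$ and the marked points are equally spaced, then $a_1=0$ and $\sum_j\lin w_j=0$. In this case (\ref{main1}) reads
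\[
p(r)=C_0G_\D(0)r^\alpha\Big(1-\frac{4N+4-\kappa}{4N-4+\kappa}\,r^2+O(r^\beta)\Big).
\]
This proves the optimality statement in Theorem \ref{thm1}.

(ii) The numbers $\alpha+\frac{\kappa k^2}{8N^2}$ are the dimensions predicted for the $2N$-leg fields of spin $k$ in loop models (cf.\ \cite{DSZ}). The set $\alpha+\Sigma$ consists of the dimensions of their descendants of spin zero. The proofs do not use this interpretation. We do not compute $C_0$, and for $\lambda>2$ we do not decide which $H_\lambda$ vanish or which contain logarithms.
\end{Remark}

We now describe the approach. In \cite{LR,Z1,FWY} one grows the curves up to an intermediate scale, waits for the marked points to approach equilibrium, and treats the conformal image of the target disc as a disc. The distortion neglected in the last step limits the rate. We instead add the first $K$ Taylor coefficients of the conformal map to the state of the process. The distortion that is still neglected is then of an order as high as we wish.

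For $\kappa>4$ neighboring curves touch, which makes it awkward to grow all $2N$ ends together. We therefore grow only one end at a time. Each such step preserves in mean the ratio of the hitting probability to the Green's function. We show that this ratio is bounded, even when marked points are close together. We may then switch rapidly between the ends and pass to the limit in the resulting expectations, with no need to construct simultaneously growing curves. In the limit the marked points follow a circular Dyson Brownian motion. The semigroup of the enlarged process is eventually compact and preserves polynomials, which gives an expansion. Each term must also be compatible with the growth of every single end, and this confines the exponents to $\Sigma$. M\"obius invariance then identifies the term of order $r^2$.

Several ingredients are borrowed. Tilting by the Green's function is the method of \cite{LR,Z1,FWY}, and the use of polynomial eigenfunctions for this problem comes from \cite{Z1}. The link with Dyson Brownian motion goes back to Cardy \cite{Ca}. It was developed for $\kappa\le4$ by Healey and Lawler \cite{HL}, who also approximate simultaneous growth by small steps. The triangular form of the Dyson generator is due to Sutherland \cite{Su}. Local martingales that are polynomials in the Loewner coefficients appear in \cite{BB,Ky}, and hypoellipticity is used for SLE in \cite{Du,PW}.

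Section \ref{sec-prel} collects the results that we quote. Section \ref{sec-one} proves the one-curve identity and the uniform bound. Section \ref{sec-diff} introduces the enlarged diffusion, and Section \ref{sec-semi} analyzes its semigroup. The theorems are proved in Section \ref{sec-proofs}.

\section{Preliminary}\label{sec-prel}
We fix $\kappa\in(0,8)$ and $\varpi$, and all constants may depend on them. Following \cite{Z1}, we write $\sin_2=\sin(\cdot/2)$, $\cot_2=\cot(\cdot/2)$ and $\bb=\frac{6-\kappa}{2\kappa}$. Let $\cX$ be the set $\{\theta\in\R^n:\theta_1<\dots<\theta_n<\theta_1+2\pi\}$ modulo translation by $(2\pi,\dots,2\pi)$. Allowing equalities gives a compact space $\lin\cX$. We use the conventions
\[
w_j=e^{i\theta_j},\qquad \pa_j=\pa/\pa\theta_j,\qquad \theta_{j+n}=\theta_j+2\pi,\qquad y_j=\theta_{j+1}-\theta_j,
\]
and call the $y_j$ gaps.

\subsection{Loewner equation and $N$-SLE}\label{sec-NSLE}
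Let $\eta$ be a radial Loewner curve in $\D$ started from $w_j$. Let $g_t$ map the component of $0$ in $\D\setminus\eta[0,t]$ conformally onto $\D$, with $g_t(0)=0$ and $g_t'(0)=e^t$. We denote the driving function by $\theta_j(t)$, and write $g_t(w_k)=w_k(t)=e^{i\theta_k(t)}$ for $k\ne j$. Then
\begin{equation}\label{Loewner}
\pa_tg_t=g_t\,\frac{w_j(t)+g_t}{w_j(t)-g_t},\qquad d\theta_k=\cot_2(\theta_k-\theta_j)\,dt,\quad k\ne j.
\end{equation}
By Koebe's $1/4$ theorem and the Schwarz lemma, a composition $g$ of such maps with $g'(0)=e^t$ is defined on $\frac14e^{-t}\D$, and
\begin{equation}\label{Koebe}
|g(z)|\le4e^t|z|,\qquad |z|<\tfrac14e^{-t}.
\end{equation}

The $N$-SLE$_\kappa$ exists, is unique in law, and is conformally invariant. See \cite{PW,BPW} for $\kappa\le4$ and \cite{Z3,AHSY,FLPW} for $\kappa\in(4,8)$. By reversibility of chordal SLE, each curve may be traced from either end. These works also construct the pure partition functions $Z^\HH_\varpi(x_1,\dots,x_n)$ of the upper half-plane, which are conformally covariant with weight $\bb$ at each point, and describe the curves in terms of them. Our $Z(\theta)$ is the transfer of $Z^\HH_\varpi$ to $(\D;w_1,\dots,w_n)$. We need these results in the following radial form. It follows from the chordal form by the coordinate change of \cite{SW}; see also \cite[Section 2.2]{FW}.

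\begin{Proposition}\label{prop-NSLE}
(i) The function $Z$ is smooth and positive on $\cX$, and depends only on the set of linked pairs of points. If an automorphism $M$ of $\D$ sends each $w_j$ to $e^{i\til\theta_j}$, then $Z(\theta)=Z(\til\theta)\prod_j|M'(w_j)|^\bb$. For every $j$,
\[
\mathcal D_jZ=\frac{(6-\kappa)(\kappa-2)}{8\kappa}Z,\qquad
\mathcal D_j:=\frac\kappa2\pa_j^2+\sum_{k\ne j}\Big(\cot_2(\theta_k-\theta_j)\pa_k-\frac{\bb}{2\sin_2^2(\theta_k-\theta_j)}\Big).
\]
(ii) In an $N$-SLE$_\kappa$ in $\D$, let $\eta$ be the curve traced from $w_j$. Let $T$ be the first time, in radial capacity, at which it reaches its other endpoint or disconnects some $w_k$, $k\ne j$, from $0$. Then $(\theta(t))_{t<T}$ is the maximal solution in $\cX$ of (\ref{Loewner}) and
\[
d\theta_j=\sqrt\kappa\,dB+\kappa\,\pa_j\log Z(\theta)\,dt,
\]
where $B$ is a standard Brownian motion. Let $\tau$ be a stopping time. Given $\eta[0,\tau]$, on $\{\tau<T\}$, the $g_\tau$-images of the rest of $\eta$ and of the other curves form an $N$-SLE$_\kappa$ in $\D$ with marked points $\theta(\tau)$ and link pattern $\varpi$.
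\end{Proposition}

\subsection{A bound on the partition function}
\begin{Proposition}\label{prop-Z}
Let $x_1<\dots<x_n$. If $\kappa\le4$, then $Z^\HH_\varpi(x)\le\prod_{\{j,k\}\in\varpi}|x_j-x_k|^{-2\bb}$. If $\kappa\in(4,8)$, then
\[
Z^\HH_\varpi(x)\le C\prod_{j<k}(x_k-x_j)^{\frac2\kappa}\int_{x_1}^{x_2}\!\!du_1\cdots\int_{x_{n-1}}^{x_n}\!\!du_N\prod_{l<l'}|u_l-u_{l'}|^{\frac8\kappa}\prod_{l,j}|u_l-x_j|^{-\frac4\kappa}.
\]
\end{Proposition}

The first bound is part of \cite[Theorem 1.1]{PW}. The second follows from the meander matrix relation of \cite{FLPW}. By that relation, the right-hand side is a constant multiple of $\sum_{\varpi'}(-2\cos\frac{4\pi}\kappa)^{\ell(\varpi')}Z^\HH_{\varpi'}(x)$, where $\ell(\varpi')$ is the number of loops formed by $\varpi'$ and $\{\{1,2\},\dots,\{n-1,n\}\}$. For $\kappa\in(4,8)$ all terms of this sum are positive. We use only the following consequence.

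\begin{Lemma}\label{lem-Z}
There is $\gamma\in(1,\frac8\kappa)$ with the following property. For every $c>0$ there is $C<\infty$ such that $G(\theta)^{-1}\le C\prod_{j=1}^ny_j^{-\gamma}$ whenever $y_{j-1}+y_j\ge c$ for all $j$.
\end{Lemma}
\begin{proof}
Proposition \ref{prop-Z} holds for every link pattern, so we may relabel cyclically and assume $y_n\ge2\pi/n$. Map $\D$ onto $\HH$, sending $0$ to $i$ and the midpoint of the $n$-th gap to $\infty$. The images $x_j$ of the $w_j$ are bounded. We have $|x_j-x_k|\asymp|w_j-w_k|$, $Z(\theta)\asymp Z^\HH_\varpi(x)$, and $x_{j+1}-x_j\asymp y_j$. Also $x_{j+2}-x_j\ge c'$ for some $c'>0$ depending on $c$.

For $\kappa\le4$ this gives the bound with exponent $2\bb+\frac2\kappa=\frac8\kappa-1$.

Let $\kappa>4$. The factors $|u_l-u_{l'}|^{8/\kappa}$ are bounded. The two marked points nearest to $u_l$ are $x_j,x_{j+1}$ for some $j\in\{2l-2,2l-1,2l\}$, and the others are at distance at least $c'/2$. Since
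\[
\int_\R|u-x_j|^{-4/\kappa}|u-x_{j+1}|^{-4/\kappa}du=C(x_{j+1}-x_j)^{1-8/\kappa},
\]
the $u_l$-integral is at most $C(y_{2l-2}y_{2l-1}y_{2l})^{1-8/\kappa}$. Each gap occurs for at most two values of $l$. So the bound holds with exponent $\frac{16}\kappa-2$.

In both cases the exponent is less than $\frac8\kappa$. As the gaps are bounded, we may increase it to a number in $(1,\frac8\kappa)$.
\end{proof}

\subsection{Hypoelliptic diffusions}
\begin{Proposition}\label{prop-H}
Let $X_0,\dots,X_d$ be smooth vector fields on a connected manifold. Suppose that $X_1,\dots,X_d$ and the iterated brackets of length at least two of $X_0,\dots,X_d$ span every tangent space. Suppose also that the diffusion generated by $X_0+\sum_{k\ge1}X_k^2$ does not explode. Then its law at any time $t>0$ depends continuously, in total variation, on the starting point.
\end{Proposition}

Indeed, the diffusion has a smooth transition density by \cite{IK}, and Scheff\'e's lemma applies.

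\section{Growing One Curve at a Time}\label{sec-one}
For $\theta\in\cX$ and an open set $V\subset\D$, let $u(\theta,V)$ be the probability that all curves of the $N$-SLE$_\kappa$ in $\D$ with marked points $\theta$ meet $V$. Put
\[
v(\theta,V)=u(\theta,V)/G(\theta).
\]
Both functions increase with $V$.

\subsection{An exact identity}
Let $\PP^j_\theta$ be the law of the diffusion in $\cX$ that starts from $\theta$ and has generator
\[
L_j=\frac\kappa2\pa_j^2+\sum_{k\ne j}\cot_2(\theta_j-\theta_k)(\pa_j-\pa_k).
\]
We call it the $j$-th diffusion. It drives a radial SLE$_\kappa(2,\dots,2)$ from $w_j$. Since $2\ge\frac\kappa2-2$, its lifetime is infinite by \cite[Lemma 3.4]{Z1}.

\begin{Lemma}\label{lem-id}
Let $\tau$ be a stopping time bounded by a constant $t$, and let $V\subset\frac14e^{-t}\D$. Then for every $j$,
\begin{equation}\label{id}
v(\theta,V)=\EE^j_\theta\big[e^{-\alpha\tau}v(\theta(\tau),g_\tau(V))\big].
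\end{equation}
Moreover, $v(\theta,\rho\D)>0$ for all $\theta\in\cX$ and $\rho\in(0,1)$.
\end{Lemma}
\begin{proof}
Let $Z_*=\prod_{k<l}|w_k-w_l|^{2/\kappa}$ and $c_k=\cot_2(\theta_j-\theta_k)$. Then $\kappa\pa_j\log Z_*=\sum_kc_k$ and $(c_k-c_l)\cot_2(\theta_k-\theta_l)=1+c_kc_l$. With sums over indices other than $j$, we get
\[
\frac{\mathcal D_jZ_*}{Z_*}=\frac1{2\kappa}\Big(\sum_kc_k\Big)^2+\frac1\kappa\sum_kc_k^2-\frac1\kappa\sum_{k<l}(1+c_kc_l)-\frac3{2\kappa}\sum_k(1+c_k^2)=\frac{1-n^2}{2\kappa}.
\]
Since $1/G=Z/Z_*$, Proposition \ref{prop-NSLE} (i) now gives $L_j(1/G)=\alpha/G$. By Girsanov's theorem, the law of the process in Proposition \ref{prop-NSLE} (ii), stopped at $\tau$ and restricted to $\{\tau<T\}$, has density $e^{-\alpha\tau}G(\theta)/G(\theta(\tau))$ with respect to $\PP^j_\theta$.

Up to time $t\wedge T$ the curve $\eta$ avoids $\frac14e^{-t}\D$. Suppose $T\le t$. If $\eta$ ends at time $T$, then it misses $V$. Otherwise $\eta[0,T]$ separates $V$ from some $w_k$, $k\ne j$. Then the curve with endpoint $w_k$ misses $V$, whether it is $\eta$ or another curve, because it cannot cross $\eta[0,T]$. So the event that all curves meet $V$ is contained in $\{\tau<T\}$. Conditioning on $\eta[0,\tau]$ gives
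\[
u(\theta,V)=\EE\big[\mathbf 1_{\{\tau<T\}}u(\theta(\tau),g_\tau(V))\big],
\]
and the density above turns this into (\ref{id}).

The density also shows that $\PP[T>t]>0$ for all $t$, $j$ and $\theta$. Take $t>\log(1/\rho)$. Grow the $N$ curves one after another, each for time $t$, mapping back to $\D$ after each step. With positive probability $T>t$ at every step. By the Schwarz lemma, each piece then meets $\rho\D$ in the coordinates in which it was grown. The inverse maps satisfy $|g^{-1}(z)|\le|z|$, so each original curve meets $\rho\D$.
\end{proof}

By (\ref{Koebe}), we may apply (\ref{id}) several times in a row, with different indices, if the total time is at most $t$ and $V\subset\frac1{16}e^{-t}\D$.

\subsection{A uniform upper bound}
\begin{Lemma}\label{lem-bound}
We have $\sup_{\theta\in\cX}v(\theta,\frac1{32}\D)<\infty$.
\end{Lemma}
\begin{proof}
A \emph{move} consists of running one of the $n$ diffusions up to a stopping time. We will make at most $2n$ moves, of total duration less than $\log2$, such that the final configuration $\theta^*$ satisfies $\EE[1/G(\theta^*)]\le C$, uniformly in the initial configuration. Since $v\le1/G$, the lemma will then follow from (\ref{id}).

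We use the following observation. Let $\delta\le\frac1{100}$.
\begin{itemize}
\item[$(*)$] If a move of the $j$-th diffusion lasts at most $\delta^2$, and $\theta_j$ stays within $2\delta$ of $\theta_j(0)$, then each $\theta_k$ stays within $8\delta$ of $\theta_k(0)$.
\end{itemize}
This holds because, outside the $3\delta$-neighborhood of $\theta_j(0)+2\pi\Z$, the speed of $\theta_k$ is at most $\cot_2\delta\le2/\delta$.

\emph{Step 1: separating triples.} For $j=1,\dots,n$ in turn, put $\delta=100^{-j}$ and run the $j$-th diffusion until
\[
\tau=\delta^2\wedge\inf\{t:|\theta_j(t)-\theta_j(0)|=\delta\}.
\]
We claim that $y_{j-1}+y_j\ge\delta$ at time $\tau$. This sum has derivative $\cot_2y_{j-1}+\cot_2y_j\ge0$. So if the claim fails, the sum is less than $\delta$ on all of $[0,\tau]$. Then $\theta_{j+1}$ increases and $\theta_{j-1}$ decreases, both at speed at least $1/\delta$. This excludes $\tau=\delta^2$. It also puts both $\theta_j(0)$ and $\theta_j(\tau)$ in $(\theta_{j-1}(\tau),\theta_{j+1}(\tau))$, which excludes $|\theta_j(\tau)-\theta_j(0)|=\delta$. The claim follows.

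By $(*)$, the later moves change $y_{j-1}+y_j=\theta_{j+1}-\theta_{j-1}$ by at most $\frac{16}{99}100^{-j}$. Hence, after Step 1, we surely have $y_{j-1}+y_j\ge c:=\frac12100^{-n}$ for all $j$.

\emph{Step 2: separating pairs.} Let $J$ be the set of $j$ with $y_j<c/3$ after Step 1. No two elements of $J$ are cyclically adjacent. Let $\delta\le c/(100n)$ be a small constant, to be fixed below. For each $j\in J$ in turn we make a move of the $j$-th diffusion. During this move write $y=y_j$ and $\ell_t=\theta_{j+1}(t)-\theta_{j+1}(0)$, and let
\[
\tau=\inf\{t\ge0:y_t\ge\delta\text{ or }\ell_t=\delta\}.
\]
The move ends at $\tau'=\tau\wedge\inf\{t:\ell_t=U\}$, where $U$ is independent and uniform on $[\delta/2,\delta]$. The randomization is allowed, since (\ref{id}) holds for each value of $U$.

Before $\tau$ we have $1/y\le d\ell/dt\le2/y$. So $\tau\le\delta^2$, and $(*)$ applies. Throughout Step 2, therefore, the gaps with index outside $J$ stay above $c/6$, and sums of adjacent gaps stay above $c/2$. If $k\in J\setminus\{j\}$, then the arc from $w_k$ to $w_{k+1}$ stays at angular distance at least $c/6$ from $w_j$. Thus $dy_k/dt\ge-Cy_k$, and the move decreases $y_k$ by at most a constant factor.

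Before $\tau$, the gap $y$ satisfies $dy=-\sqrt\kappa\,dB+(4/y+O(1))dt$, with $O(1)$ independent of $\delta$. Take $\gamma$ from Lemma \ref{lem-Z}. The drift of $y^{1-\gamma}$ is
\[
\Big(\frac\kappa2(\gamma-1)\Big(\gamma-\frac8\kappa\Big)+O(y)\Big)y^{-1-\gamma}.
\]
We fix $\delta$ so small that this is at most $-2\eps y^{-1-\gamma}$ for a constant $\eps>0$. The nonnegative process $\ell^\gamma y^{1-\gamma}$ starts from $0$, and its drift is at most
\[
\frac1y\Big(2\gamma(\ell/y)^{\gamma-1}-2\eps(\ell/y)^\gamma\Big)\le\frac1y\Big(C-\eps(\ell/y)^\gamma\Big).
\]
Since $\int_0^\tau dt/y\le\ell_\tau\le\delta$, localization and monotone convergence give $\EE\int_0^\tau(\ell/y)^\gamma d\ell\le C$. If $U>\ell_\tau$, then $y_{\tau'}\ge\delta$. Averaging over $U$, we obtain
\[
\EE[y_{\tau'}^{-\gamma}]\le\delta^{-\gamma}+(2/\delta)^{1+\gamma}\,\EE\int_0^\tau(\ell/y)^\gamma d\ell\le C,
\]
uniformly in the configuration at the start of the move.

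For $j\in J$, the final gap $y_j^*$ is at least a constant times the value of $y_j$ at the end of its own move. Successive conditioning gives $\EE[\prod_j(y_j^*)^{-\gamma}]\le C$. Lemma \ref{lem-Z} then yields $\EE[1/G(\theta^*)]\le C$.
\end{proof}

\section{A Diffusion for the Taylor Coefficients}\label{sec-diff}
Let $\cU$ be the set of inverses $\psi$ of univalent functions $\phi$ on $\D$ with $\phi(0)=0$ and $\phi'(0)=1$. Each $\psi\in\cU$ is defined on $\frac14\D$, where $|\psi(z)|\le4|z|$. For $s\ge s_0:=\log128$ define
\[
h_s(\theta,\psi)=e^{\alpha s}v(\theta,\psi(e^{-s}\D)),\qquad(\theta,\psi)\in\cX\times\cU.
\]
In the notation of (\ref{data}), conformal invariance gives
\begin{equation}\label{ph}
p(r)=G_D(z_0)r^\alpha h_s(\theta,\psi),\qquad\text{where }\psi(z)=f(z_0+Rz),\quad s=\log(R/r).
\end{equation}

Under $\PP^j_\theta$ put $\psi_t(z)=g_t(\psi(e^{-t}z))$. This is the inverse of $e^t\psi^{-1}\circ g_t^{-1}$, so it lies in $\cU$. Let $P^j_t$ be the transition semigroup of $(\theta(t),\psi_t)$. Lemmas \ref{lem-id} and \ref{lem-bound} give
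\begin{equation}\label{harm}
h_{s+t}=P^j_th_s,\qquad 0<h_s\le C,\qquad\text{for }s\ge s_0,\ t\ge0,\ 1\le j\le n.
\end{equation}
Here Lemma \ref{lem-bound} bounds $h_{s_0}$, and the identity carries the bound to all $s\ge s_0$.

Fix an integer $K\ge1$. For $\psi(z)=z+\sum_la_lz^{l+1}$ write $a(\psi)=(a_1,\dots,a_K)$. The set $\cA=\{a(\psi):\psi\in\cU\}$ is compact. It contains a neighborhood of $0$ in $\C^K$, because small polynomial perturbations of the identity are univalent on $\D$. Put $\cM=\cX\times\cA$ and $\lin\cM=\lin\cX\times\cA$. We regard functions on $\cM$ also as functions on $\cX\times\cU$.

We assign \emph{weight} $l$ to $a_l$ and to $\lin a_l$. By (\ref{Loewner}), $\pa_t\psi_t=\psi_t-z\psi_t'+2\sum_{k\ge1}\lin w_j^k\psi_t^{k+1}$. Hence
\begin{equation}\label{ODE}
\frac{da_l}{dt}=b^j_l:=-la_l+2\sum_{k=1}^l\lin w_j^k\,c_{l,k}(a),
\end{equation}
where $c_{l,k}$ is the coefficient of $z^{l+1}$ in $\psi^{k+1}$. It is a homogeneous polynomial of weight $l-k$, and $c_{l,l}=1$. The system (\ref{ODE}) is triangular, so it has a global solution from every point of $\C^K$. Thus $(\theta,a)$ is a non-exploding diffusion on $\cX\times\C^K$ that preserves $\cM$. Its generator is
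\[
\cL_j=L_j+\sum_{l=1}^K\big(b^j_l\,\pa_{a_l}+\lin{b^j_l}\,\pa_{\lin a_l}\big).
\]
We also consider the averages $L=\frac1n\sum_jL_j$ and $\cL=\frac1n\sum_j\cL_j$. The first generates a circular Dyson Brownian motion. Let $P_t$ be the transition semigroup of the diffusion generated by $\cL$. The function
\[
W(\theta)=-\sum_{j<k}\log\sin_2(\theta_k-\theta_j)\ge0
\]
has compact sublevel sets in $\cX$.

\begin{Lemma}\label{lem-W}
The diffusion generated by $\cL$ does not explode, and $\sup_\theta\EE_\theta[W(\theta(1))]<\infty$.
\end{Lemma}
\begin{proof}
We have $nL=\frac\kappa2\sum_j\pa_j^2-4\nabla W\cdot\nabla$. The addition formula for the cotangent gives
\[
nLW=\frac{n(n^2-1)}3-\Big(1-\frac\kappa8\Big)\sum_{j\ne k}\frac1{\sin_2^2(\theta_j-\theta_k)}.
\]
As $\kappa<8$, we get $LW\le C-cW^2$ for some $c>0$. So $\theta$ does not explode, and neither does $a$, which solves a triangular system. For $t\le1$, the drift of $t^2W(\theta(t))$ is at most $2tW-c(tW)^2+C$, which is bounded above. The second claim follows by localization and Fatou's lemma.
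\end{proof}

\begin{Lemma}\label{lem-Trotter}
The diffusion generated by $\cL$ preserves $\cM$. For bounded continuous $F$ on $\cM$ and $t\ge0$, we have pointwise
\[
P_tF=\lim_{q\to\infty}\big(P^1_{t/(nq)}\cdots P^n_{t/(nq)}\big)^qF.
\]
\end{Lemma}
\begin{proof}
Write $\cL_j=\frac\kappa2\pa_j^2+X_j$, where $X_j$ is a vector field, and let $e_j$ be the unit vector in the $\theta_j$-direction. Divide $[0,t]$ into $nq$ equal intervals, labeled cyclically by $1,\dots,n$. Let $\chi^q_j$ be the indicator of the intervals with label $j$. Using independent Brownian motions $B_j$, we realize the switching process and the $\cL$-diffusion as
\begin{align*}
x^q(s)&=x+\sum_j\Big(\sqrt\kappa\,B_j\Big(\int_0^s\chi^q_j\Big)e_j+\int_0^s\chi^q_j\,X_j(x^q)\Big),\\
x(s)&=x+\sum_j\Big(\sqrt\kappa\,B_j(s/n)e_j+\frac1n\int_0^sX_j(x(\cdot))\Big).
\end{align*}
By Lemma \ref{lem-W}, $x[0,t]$ is almost surely a compact subset of $\cX\times\C^K$. The $X_j$ are Lipschitz on a neighborhood of it. For every continuous $\varphi$, $\int_0^s(\chi^q_j-\frac1n)\varphi\to0$ uniformly in $s\le t$. Gronwall's inequality now shows that $x^q\to x$ uniformly on $[0,t]$, almost surely. The first claim follows because $\cA$ is closed, and the second by bounded convergence.
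\end{proof}

\begin{Lemma}\label{lem-TV}
For $t>0$, the transition kernels of $P^1_t$ and $P_t$ on $\cM$ are continuous in total variation.
\end{Lemma}
\begin{proof}
We check the bracket condition of Proposition \ref{prop-H} on $\cX\times\C^K$. For $\cL_1=\frac\kappa2\pa_1^2+X_1$, the available fields include $\pa_1$ and the derivatives $\pa_1^qX_1$, $q\ge1$. Suppose that the real covector $\sum_k\omega_kd\theta_k+\Ree\sum_l\omega_l'da_l$ annihilates all of them at some point. Then $\omega_1=0$, and
\[
\sum_{k\ne1}\omega_k\cot_2(\theta_k-\theta_1)+\Ree\sum_l\omega'_lb^1_l
\]
is constant as an analytic function of $\theta_1$. The second sum is a trigonometric polynomial, and the terms of the first sum have distinct poles. So all $\omega_k$ vanish. If $l$ were the largest index with $\omega'_l\ne0$, then $e^{-il\theta_1}$ would have a nonzero coefficient, because $c_{l,l}=1$. Thus the covector is zero.

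For $\cL$, all $\pa_k$ are available, and $\pa_1^q\sum_jX_j$ equals $\pa_1^qX_1$ modulo their span. So the same argument applies.
\end{proof}

\section{Transition Semigroup}\label{sec-semi}
\subsection{Polynomials and compactness}
Consider the vectors $\mu\in\R^n$ such that $\mu_1\ge\dots\ge\mu_n$, all $\mu_j-\mu_k$ are integers, and $\sum_j\mu_j$ is an integer. Each ball contains finitely many of them. Let $E_\mu(\theta)=\sum_\nu e^{i\nu\cdot\theta}$, where $\nu$ runs over the distinct permutations of $\mu$. We have $n\mu_n\in\Z$ and
\begin{equation}\label{Emu}
E_\mu=e^{i\mu_n(\theta_1+\dots+\theta_n)}\times(\text{a symmetric polynomial in }w_1,\dots,w_n).
\end{equation}
The $E_\mu$ are linearly independent functions on $\lin\cX$. Their span is an algebra closed under conjugation. Let $\cP=\cP_K$ be the algebra of polynomials in $a_l,\lin a_l$, $l\le K$, with coefficients in this span. Since $\cA$ has interior points, an element of $\cP$ is determined by its values on $\cM$. We view $C(\lin\cM)$ as a space of complex functions on $\cM$, with the supremum norm.

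\begin{Lemma}\label{lem-poly}
The algebra $\cP$ is dense in $C(\lin\cM)$. If $F\in\cP$, then each $\cL_jF$ is bounded on $\cM$, and $F$ lies in a finite-dimensional $\cL$-invariant subspace of $\cP$. On this subspace $\cL$ has real nonpositive eigenvalues, and $P_t=e^{t\cL}$.
\end{Lemma}
\begin{proof}
The symmetric polynomials in the $w_j$ determine the sequence $(\theta_j)_{j\in\Z}$ up to a shift of the index. The function $e^{i(\theta_1+\dots+\theta_n)/n}$ determines that shift modulo $n$. So $\cP$ separates the points of $\lin\cM$, and the Stone-Weierstrass theorem gives density.

With $D_j=-i\pa_j$ we have
\begin{equation}\label{LD}
L_j=-\frac\kappa2D_j^2-\sum_{k\ne j}\frac{w_j+w_k}{w_j-w_k}(D_j-D_k).
\end{equation}
Write $w_j^p=e^{ip\theta_j}$ for real $p$. If $p-q$ is a positive integer, then
\[
\frac{w_j+w_k}{w_j-w_k}(D_j-D_k)(w_j^pw_k^q+w_j^qw_k^p)=(p-q)\Big(w_j^pw_k^q+w_j^qw_k^p+2\sum_{0<l<p-q}w_j^{p-l}w_k^{q+l}\Big).
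\]
So $L_jE_\mu$ is bounded, and hence so is $\cL_jF$. The exponent vectors in the last sum have smaller Euclidean norm than $(p,q)$. Since $L$ is symmetric in the indices, $LE_\mu$ equals $-\eps_\mu E_\mu$, for some $\eps_\mu\ge0$, plus a combination of $E_\nu$ with $|\nu|<|\mu|$.

Let $A$ be a monomial of weight $d$ in $a,\lin a$. By (\ref{ODE}), $\cL(E_\mu A)$ equals $(LE_\mu-dE_\mu)A$ plus an element of $\cP$ of weight less than $d$. Induction on $d$, and for fixed $d$ on $|\mu|$, shows that $E_\mu A$ lies in a finite-dimensional invariant subspace on which $\cL$ is triangular with nonpositive diagonal entries. Finally, It\^o's formula shows that $(e^{(t-s)\cL}F)(x(s))$, $s\le t$, is a bounded martingale for the $\cL$-diffusion $x$. Hence $P_tF=e^{t\cL}F$.
\end{proof}

In particular, each $P_t$ is a contraction of $C(\lin\cM)$.

\begin{Lemma}\label{lem-spec}
The operator $P_2$ is compact from the bounded Borel functions on $\cM$ into $C(\lin\cM)$. For every $\Lambda>0$ there is a bounded projection $\Pi_\Lambda$ of $C(\lin\cM)$, commuting with all $P_t$, onto a finite-dimensional $\cL$-invariant subspace of $\cP$. The eigenvalues of $\cL$ on this subspace lie in $[-\Lambda,0]$, and
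\begin{equation}\label{gap}
\|P_t(1-\Pi_\Lambda)\|\le Ce^{-\Lambda t},\qquad t\ge0,
\end{equation}
where $C$ depends on $K$ and $\Lambda$.
\end{Lemma}
\begin{proof}
Let $\chi:\cX\to[0,1]$ be continuous, compactly supported, and equal to $1$ on $\{W\le1/\eps\}$. By Lemma \ref{lem-TV} and the Arzel\`a-Ascoli theorem, $F\mapsto\chi P_1F$ is a compact operator into $C(\lin\cM)$. So is $F\mapsto P_1(\chi P_1F)$. By Lemma \ref{lem-W} and Markov's inequality, the latter operator differs from $P_2$ by at most $C\eps$ in norm. Letting $\eps\to0$ proves the first claim.

Let $\Pi_\Lambda$ be the Riesz projection of $P_2$ on $C(\lin\cM)$ for the eigenvalues of modulus at least $e^{-2\Lambda}$. It has finite rank and commutes with every $P_t$. The spectral radius of $P_2(1-\Pi_\Lambda)$ is less than $e^{-2\Lambda}$, which gives (\ref{gap}).

A Riesz projection preserves every finite-dimensional invariant subspace. So $\Pi_\Lambda\cP\subset\cP$ by Lemma \ref{lem-poly}. The subspace $\Pi_\Lambda\cP$ is dense in the finite-dimensional range of $\Pi_\Lambda$, and therefore equals it. On this range $P_t=e^{t\cL}$ and the eigenvalues of $\cL$ are real and nonpositive. Hence they lie in $[-\Lambda,0]$.
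\end{proof}

\subsection{Common solutions of the one-curve equations}
The terms of the expansion will solve an equation for each $\cL_j$, and not only for their average. They will also inherit two symmetries of $h_s$. The first is rotation, which replaces $\psi$ by $e^{ic}\psi(e^{-ic}\,\cdot)$ and acts as
\begin{equation}\label{rot}
\theta_j\mapsto\theta_j+c,\qquad a_l\mapsto e^{-ilc}a_l,\qquad c\in\R.
\end{equation}
The second is the relabeling that preserves $\varpi$:
\begin{equation}\label{shift}
\theta_j\mapsto\theta_{j+n/m},\qquad a_l\mapsto a_l.
\end{equation}

\begin{Definition}
Let $\lambda\ge0$. A \emph{$\lambda$-solution} is a polynomial $H$ in $s$ with coefficients in $\cP$ that is invariant under (\ref{rot}) and (\ref{shift}), and satisfies $\cL_jH=(\pa_s-\lambda)H$ for $1\le j\le n$.
\end{Definition}

\begin{Lemma}\label{lem-sol}
Let $H$ be a nonzero $\lambda$-solution.
\begin{enumerate}
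\item[(i)] We have $\lambda\in\Sigma$, and every monomial in $a,\lin a$ that occurs in $H$ has weight at most $\lambda$.
\item[(ii)] If $\lambda=0$ and $H$ does not depend on $s$, then $H$ is constant.
\item[(iii)] If $0<\lambda\le2$, then $H$ depends on $a_1$, and on no other $a_l$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $A$ be any monomial of maximal weight $d$ that occurs in $H$. Write $d=d_++d_-$, where $d_+$ and $d_-$ are its weights in $a$ and in $\lin a$. The coefficient of $A$ is a polynomial in $s$. Let $\varphi(\theta)\ne0$ be its leading coefficient. All terms of (\ref{ODE}) other than $-la_l$ lower the weight, so
\[
L_j\varphi=-(\lambda-d)\varphi,\qquad1\le j\le n.
\]
Let $\mu$ be the lexicographically largest exponent vector in $\varphi$. Then $\mu_1\ge\dots\ge\mu_n$. Multiply the last equation by $\prod_{k\ne j}(w_j-w_k)$, use (\ref{LD}), and compare the lexicographically leading terms. The ratio of the leading terms of $w_j+w_k$ and $w_j-w_k$ is $1$ if $j<k$, and $-1$ if $j>k$. We obtain
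\begin{equation}\label{lead}
\lambda-d=\frac\kappa2\mu_j^2+\sum_{l=1}^n|\mu_j-\mu_l|,\qquad1\le j\le n.
\end{equation}

Put $k=n\mu_n\in\Z$ and $\ell=\sum_l(\mu_l-\mu_n)\in\N_0$. Invariance under (\ref{rot}) gives $\sum_l\mu_l=d_+-d_-$. By (\ref{Emu}), the map (\ref{shift}) multiplies $E_\mu$ by $e^{2\pi ik/m}$, so $m$ divides $k$. Together with (\ref{lead}) for $j=n$, this gives
\begin{equation}\label{lambda}
\lambda=d+\ell+\frac{\kappa k^2}{8N^2},\qquad k=d_+-d_--\ell\in m\Z.
\end{equation}
The second relation implies $d+\ell\in|k|+2\N_0$. This proves (i). If $\lambda=0$, then $d=0$ and $\mu=0$. Every exponent vector in $\varphi$ then has sum zero and largest entry at most zero, so $\varphi$ is constant. This proves (ii).

Let $0<\lambda\le2$. If $d=2$, then (\ref{lambda}) forces $\ell=k=0$ and $d_+=d_-=1$, so $A=|a_1|^2$. Hence no $a_l$ with $l\ge2$ occurs in $H$. Suppose now that $H$ does not depend on $a_1$ either. Then $d=0$ and $\lambda=\ell+\frac{\kappa\ell^2}{8N^2}$, which forces $\ell=1$ and $k=-1$. Thus $\mu_1-\mu_l=1$ for all $l>1$, and (\ref{lead}) for $j=1$ gives $\lambda\ge n-1$. As $n$ is even, $n=2$. But then $m=2$ does not divide $k$. This contradiction proves (iii).
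\end{proof}

\begin{Lemma}\label{lem-Y}
Formula (\ref{Y}) holds, and $Y$ is a $2$-solution.
\end{Lemma}
\begin{proof}
The definitions of $\alpha$ and $\sigma$ give
\begin{equation}\label{consts}
\sigma=\frac{n-1}\kappa+\bb,\qquad2\alpha=\sigma\Big(n-2+\frac\kappa2\Big),\qquad n\sigma-\alpha=\frac{\kappa\sigma^2}2.
\end{equation}
For $b\in\D$ let $M_b(z)=\frac{z-b}{1-\lin bz}$, and let $\theta^b$ be the configuration of the points $M_b(w_j)$, chosen continuously in $b$ with $\theta^0=\theta$. We have $|M_b(w_j)-M_b(w_k)|^2=|M_b'(w_j)M_b'(w_k)||w_j-w_k|^2$. With the covariance of $Z$, this gives
\begin{equation}\label{Gb}
G(\theta^b)=G(\theta)\prod_{j=1}^n\Big(\frac{1-|b|^2}{|1-\lin w_jb|^2}\Big)^\sigma.
\end{equation}
Hence, for $\psi$ as in (\ref{ph}), $\log G_D(z_0+Rz)$ equals a constant plus
\[
\alpha\log|\psi'(z)|+(n\sigma-\alpha)\log(1-|\psi(z)|^2)-2\sigma\sum_j\log|1-\lin w_j\psi(z)|.
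\]
Put $q=\sum_j\lin w_j$ and $\xi=\alpha a_1+\sigma q$. At $z=0$, the $\pa_z$-derivative of this expression is $\xi$, and its $\pa_z\pa_{\lin z}$-derivative is $\alpha-n\sigma=-\kappa\sigma^2/2$. Since $\Delta=4\pa_z\pa_{\lin z}$, we get (\ref{Y}).

The function $Y$ lies in $\cP$ and is invariant under (\ref{rot}) and (\ref{shift}). By (\ref{ODE}) and (\ref{LD}),
\[
\cL_ja_1=-a_1+2\lin w_j,\qquad\cL_jq=-q-\Big(n-2+\frac\kappa2\Big)\lin w_j.
\]
So $\cL_j\xi=-\xi$ by (\ref{consts}). Therefore $\cL_j|\xi|^2=-2|\xi|^2+\kappa|\pa_j\xi|^2=-2|\xi|^2+\kappa\sigma^2$, which says that $\cL_jY=-2Y$.
\end{proof}

\section{Proofs of Main Theorems}\label{sec-proofs}
In this section $\|\cdot\|$ is the supremum norm on $\cX\times\cU$. We first compare $h_s$, which depends on all of $\psi$, with the semigroup on $\cM$.

\begin{Lemma}\label{lem-approx}
Fix $K\ge1$. There are a constant $C$ and, for all large $s$, functions $F_s\in C(\lin\cM)$ with $\|F_s\|\le C$ such that
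\begin{equation}\label{approx}
\|h_{s+t}-P_tF_s\|\le C(e^{-Ks}+e^{-Kt}),\qquad t\ge1.
\end{equation}
Moreover, $\liminf_{s\to\infty}\inf_{\theta,\psi}h_s(\theta,\psi)>0$.
\end{Lemma}
\begin{proof}
Call a Borel function $F$ on $\cM$ an \emph{$(s,\delta)$-approximation} if $s-\delta\ge s_0$ and
\[
e^{-\alpha\delta}h_{s+\delta}(\theta,\psi)\le F(\theta,a(\psi))\le e^{\alpha\delta}h_{s-\delta}(\theta,\psi)\qquad\text{for all }(\theta,\psi)\in\cX\times\cU.
\]
Since $e^{-\alpha s}h_s$ decreases in $s$, these inequalities persist when $\delta$ is increased. If $F$ is an $(s,\delta)$-approximation, then $P^j_tF$ is an $(s+t,\delta)$-approximation by (\ref{harm}). If $F$ is also continuous, then Lemma \ref{lem-Trotter} shows that $P_tF$ is an $(s+t,\delta)$-approximation as well.

Let $\psi^a(z)=z+\sum_{l\le K}a_lz^{l+1}$ and $\til F_s(\theta,a)=e^{\alpha s}v(\theta,\psi^a(e^{-s}\D))$. For $a=a(\psi)$, Cauchy's estimates and Koebe's distortion theorem give $\psi^{-1}(\psi^a(z))=z+O(|z|^{K+2})$ near $0$, uniformly in $\psi\in\cU$. By Rouch\'e's theorem, for large $s$ and $\delta'=Ce^{-(K+1)s}$,
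\[
\psi(e^{-s-\delta'}\D)\subset\psi^a(e^{-s}\D)\subset\psi(e^{-s+\delta'}\D).
\]
Thus $\til F_s$ is an $(s,\delta')$-approximation.

Define $F_s=P_2P^1_1\til F_{s-3}$. The function $P^1_1\til F_{s-3}$ is continuous by Lemma \ref{lem-TV}. So for large $s$, $F_s$ is an $(s,\delta)$-approximation with $\delta=e^{-Ks}$. It is uniformly bounded by (\ref{harm}), and it lies in $C(\lin\cM)$ by Lemma \ref{lem-spec}. Applying $P_{t\pm\delta}$, we obtain
\begin{equation}\label{sandwich}
e^{-\alpha\delta}P_{t+\delta}F_s\le h_{s+t}\le e^{\alpha\delta}P_{t-\delta}F_s,\qquad t\ge1.
\end{equation}
On the range of $\Pi_K$, the contraction semigroup $P_t$ has a bounded generator, so it is Lipschitz in $t$. With (\ref{gap}) this gives $\|P_{t\pm\delta}F_s-P_tF_s\|\le C(\delta+e^{-Kt})$. Now (\ref{approx}) follows from (\ref{sandwich}).

For the last claim, fix one large $s$. The function $F_s$ is continuous, and it is positive on $\cM$ by (\ref{harm}). By Lemma \ref{lem-W}, the $\cL$-diffusion at time $1$ lies in a fixed compact subset of $\cM$ with probability at least $\frac12$, from any starting point. So $P_1F_s\ge c>0$, and then $P_tF_s\ge c$ for all $t\ge1$. The claim follows from (\ref{sandwich}).
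\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\beta>0$ and $\Lambda=2\beta$, and take an integer $K\ge3\Lambda+1$. For large integers $s$ put $Q_s=e^{-s\cL}\Pi_\Lambda F_s$, where the exponential is taken in the finite-dimensional range of $\Pi_\Lambda$. By (\ref{approx}), both $P_sF_s$ and $P_{s-1}F_{s+1}$ are within $Ce^{-Ks}$ of $h_{2s}$. Applying $\Pi_\Lambda$ to their difference gives
\[
\|e^{2s\cL}(Q_{s+1}-Q_s)\|\le Ce^{-Ks}.
\]
On the range of $\Pi_\Lambda$ we have $\|e^{-2s\cL}\|\le Ce^{(2\Lambda+1)s}$. Hence $\|Q_{s+1}-Q_s\|\le Ce^{-\Lambda s}$. So $Q_s$ converges to some $Q$ in that range, and $\|Q_s-Q\|\le Ce^{-\Lambda s}$.

For large real $S$ take $s=\lfloor S/2\rfloor$. By (\ref{approx}) and (\ref{gap}), uniformly on $\cX\times\cU$,
\[
h_S=P_{S-s}\Pi_\Lambda F_s+O(e^{-\beta S})=P_SQ_s+O(e^{-\beta S})=e^{S\cL}Q+O(e^{-\beta S}).
\]
Since $h_S$ is bounded, the final estimate holds for all $S\ge s_0$. The Jordan decomposition of $\cL$ now gives
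\begin{equation}\label{exp}
h_s=\sum_{0\le\lambda<\beta}e^{-\lambda s}H_\lambda(s)+O(s^Ce^{-\beta s}),\qquad s\ge s_0,
\end{equation}
where the sum is finite and each $H_\lambda$ is a polynomial in $s$ with coefficients in $\cP_K$.

A finite sum of terms $e^{-\lambda s}\times(\text{polynomial in }s)$ with $\lambda<\beta$ is $O(s^Ce^{-\beta s})$ only if it vanishes. This uniqueness has three consequences. First, $H_\lambda$ does not depend on the choice of $\beta>\lambda$ or of $K$. Second, $H_\lambda$ is invariant under (\ref{rot}) and (\ref{shift}), because $h_s$ is. Third, substituting (\ref{exp}) into $h_{s+t}=P^j_th_s$ gives
\[
e^{-\lambda t}H_\lambda(s+t)=P^j_tH_\lambda(s).
\]
The function $\cL_jH_\lambda(s)$ is bounded and continuous on $\cM$. So It\^o's formula allows us to differentiate at $t=0$, and we get $(\pa_s-\lambda)H_\lambda=\cL_jH_\lambda$.

Thus $H_\lambda$ is a $\lambda$-solution. By Lemma \ref{lem-sol} (i), it vanishes unless $\lambda\in\Sigma$, and it involves only the $a_l$ with $l\le\lambda$. By (\ref{Emu}) it has the stated form. To get (\ref{main2}), use (\ref{exp}) with $\beta+1$ in place of $\beta$, absorb the terms with $\lambda>\beta$ into the error, and apply (\ref{ph}).
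\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\lambda_1=1+\frac\kappa{8N^2}\in(1,2)$, and put $H_{\lambda_1}=0$ if $\lambda_1\notin\Sigma$. We have $\Sigma\cap[0,\beta_N)\subset\{0,\lambda_1,2\}$, since $\beta_N<3$ for $N\ge2$ and $m=2$ for $N=1$. The boundedness of $h_s$ shows that $H_0$ does not depend on $s$. So $H_0$ is a constant $C_0$ by Lemma \ref{lem-sol} (ii), and $C_0>0$ by Lemma \ref{lem-approx}. By Lemma \ref{lem-sol} (iii), $H_{\lambda_1}$ and $H_2$ involve no $a_l$ with $l\ge2$. With $\rho=e^{-s}$ and $2<\beta<\beta_N$, we therefore have
\begin{equation}\label{three}
h_s(\theta,\psi)=C_0+\rho^{\lambda_1}H_{\lambda_1}(\theta,a_1,s)+\rho^2H_2(\theta,a_1,s)+O(\rho^\beta).
\end{equation}
It remains to show that $H_{\lambda_1}=0$ and $H_2=C_0Y$.

Fix $\theta\in\cX$ and $a_1\in\D$, and take $\psi(z)=z/(1-a_1z)$, which belongs to $\cU$. The set $\psi(\rho\D)$ is the disc with center $\lin a_1\rho^2/(1-|a_1|^2\rho^2)$ and radius $\rho/(1-|a_1|^2\rho^2)$. The disc $M_b^{-1}(\til\rho\D)$ has center $b(1-\til\rho^2)/(1-\til\rho^2|b|^2)$ and radius $\til\rho(1-|b|^2)/(1-\til\rho^2|b|^2)$. Hence $M_b(\psi(\rho\D))=\til\rho\D$ for some
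\[
b=\lin a_1\rho^2+O(\rho^4),\qquad\til\rho=\rho\big(1+|a_1|^2\rho^2+O(\rho^4)\big).
\]
By conformal invariance, $u(\theta,\psi(\rho\D))=u(\theta^b,\til\rho\D)$. Put $\til s=\log(1/\til\rho)$ and $q=\sum_j\lin w_j$. Using (\ref{Gb}), we get
\begin{align*}
h_s(\theta,\psi)&=\Big(\frac{\til\rho}\rho\Big)^\alpha\frac{G(\theta^b)}{G(\theta)}\,h_{\til s}(\theta^b,\mathrm{id})\\
&=\Big(1+\rho^2\big(\alpha|a_1|^2+2\sigma\Ree(q\lin a_1)\big)+O(\rho^4)\Big)h_{\til s}(\theta^b,\mathrm{id}).
\end{align*}
The coefficient of $\rho^2$ here is exactly $Y(\theta,a_1)-Y(\theta,0)$. Expand both sides by (\ref{three}), and note that $\theta^b=\theta+O(\rho^2)$ and $\til s=s+O(\rho^2)$. Comparing terms gives
\begin{align*}
H_{\lambda_1}(\theta,a_1,s)&=H_{\lambda_1}(\theta,0,s),\\
H_2(\theta,a_1,s)-C_0Y(\theta,a_1)&=H_2(\theta,0,s)-C_0Y(\theta,0).
\end{align*}
So $H_{\lambda_1}$ is a $\lambda_1$-solution that does not depend on $a_1$. By Lemma \ref{lem-Y}, $H_2-C_0Y$ is a $2$-solution that does not depend on $a_1$. Both vanish by Lemma \ref{lem-sol} (iii).

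Now (\ref{main1}) follows from (\ref{ph}), (\ref{three}) and (\ref{Y}). Since $Y$ is bounded on $\cM$, the relative error of the leading term is $O((r/R)^2)$. Remark \ref{rem} (i) shows that this order is attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Replace $u(\theta,V)$ by $\PP[\eta_1\cap\eta_2\cap V\ne\emptyset]$. This probability increases with $V$, is conformally invariant, and does not depend on the labeling of the curves. The new event is contained in the old one, so Lemma \ref{lem-bound} still holds. In the setting of Lemma \ref{lem-id}, the new event implies $\tau<T$. As $\eta[0,\tau]$ avoids $V$, the event occurs exactly when the $g_\tau$-images of the remaining curves intersect in $g_\tau(V)$. So (\ref{id}) holds as well.

The proofs above use no other property of $u$, except for showing that $C_0>0$. For the new event, the positivity of the leading constant is given by \cite[Theorem 1.2]{Z1}.
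\end{proof}

\end{document}
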